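\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\af}{\mathfrak a}
\newcommand{\uu}{\mathfrak u}
\newcommand{\zk}{\mathfrak z(\mathfrak k)}

\begin{document}

\title[Quasi-state rigidity]{Quasi-state rigidity from the Cartan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Hartnick proved that every Ad-invariant Lie quasi-state on a reductive Lie algebra, continuous or not, is the directional derivative of a homogeneous quasimorphism. We give a short proof in which the Cartan decomposition is the only structure theory used. Uniqueness comes from two extremal problems on adjoint orbits, and existence from Rolle's theorem. We also give short proofs of their theorems on almost abelian Lie algebras and on unitary motion algebras.
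\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}
All Lie algebras in this note are real and finite-dimensional. A \emph{Lie quasi-state} on a Lie algebra $\g$ is a function $\zeta:\g\to\R$ whose restriction to each abelian subalgebra is linear. The notion has its roots in Gleason's theorem \cite{Gl} and in symplectic topology.

Entov and Polterovich \cite[Section 4]{EP} determined the Ad-invariant Lie quasi-states on compact and on Hermitian simple Lie algebras. Bj\"orklund and Hartnick \cite{BH} then settled the general reductive case, along with two families of semidirect products. Our aim is to prove their results more simply.

\subsection{Homogeneous quasimorphisms and rigidity}
A function $\phi$ on a group $G$ is a \emph{quasimorphism} if its defect $D=\sup_{g,h}|\phi(gh)-\phi(g)-\phi(h)|$ is finite. It is \emph{homogeneous} if $\phi(g^j)=j\phi(g)$ for all $j\in\mathbb Z$. We use the following basic facts \cite[Chapter 2]{Ca}. Homogeneous quasimorphisms are conjugation-invariant, and they restrict to homomorphisms on solvable subgroups. For any quasimorphism $\phi$, the \emph{homogenization} $f(g)=\lim_j\phi(g^j)/j$ is a homogeneous quasimorphism, and $|f(g)-\phi(g^j)/j|\le D/j$. In particular, $f$ is continuous if $\phi$ is.

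Following \cite{BH}, let $Q_{\rm Ad}(\g)$ be the space of Lie quasi-states invariant under the adjoint group of $\g$, and let $\mathcal Q_{\rm Ad}(\g)$ consist of the continuous ones. Let $\mathcal Q_{\rm qm}(\g)$ be the space of \emph{directional derivatives} $f\circ\exp$ of continuous homogeneous quasimorphisms $f$ on the $1$-connected Lie group of $\g$. (Other groups with Lie algebra $\g$ give nothing more, since $f$ can be pulled back.) By the facts above,
\begin{equation}\label{incl}
\mathcal Q_{\rm qm}(\g)\subset\mathcal Q_{\rm Ad}(\g)\subset Q_{\rm Ad}(\g).
\end{equation}
One calls $\g$ \emph{rigid} if the first inclusion is an equality.

\subsection{Statements of main results}
The main theorem is \cite[Theorem 1.1]{BH}; we use the numbering of the arXiv version.

\begin{theorem}[Bj\"orklund--Hartnick]\label{main}
If $\g$ is reductive, then
\[
Q_{\rm Ad}(\g)=\mathcal Q_{\rm Ad}(\g)=\mathcal Q_{\rm qm}(\g).
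\]
If $\g$ is simple and not Hermitian, these spaces are zero.
\end{theorem}

The proof in \cite{BH} is the only earlier one known to us. It relies on the refined Jordan decomposition, the conjugacy of its components into the factors of an Iwasawa decomposition, the Jacobson--Morozov theorem, the maximal torus theorem, the absence of invariants for two Weyl groups, and the existence of the Guichardet--Wigner quasimorphism \cite{GW}. The proof below assumes none of these results. Apart from the Cartan decomposition and the facts on quasimorphisms just recalled, it uses linear algebra and calculus.

The other two principal results of \cite{BH}, Theorems 1.4 and 1.6 there, concern semidirect products. Let $\h_3$ denote the three-dimensional Heisenberg algebra.

\begin{theorem}[Bj\"orklund--Hartnick]\label{solv}
A Lie algebra $V\rtimes\R$ with $V$ abelian is rigid exactly when $\h_3$ is not one of its quotients.
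\end{theorem}

\begin{theorem}[Bj\"orklund--Hartnick]\label{motion}
Let $\g_n=\C^n\rtimes\uu(n)$ with $n\geq1$.
\begin{enumerate}[(i)]
\item The algebra $\g_n$ is rigid.
\item For $n\ge3$, all continuous Lie quasi-states on $\g_n$ are linear.
\item For $n\le2$, they form an infinite-dimensional space.
\end{enumerate}
\end{theorem}

In \cite{BH} both rigidity statements are extracted from a description of all continuous Lie quasi-states, invariant or not. Here both follow from a single conjugation. Part (ii) contains Gleason's theorem for continuous quasi-states, which we quote, as does \cite{BH}. It is used nowhere else.

\subsection{Organization of the paper}
Section \ref{red} contains the whole proof of Theorem \ref{main} and ends with an account of the ideas it borrows. Theorems \ref{solv} and \ref{motion} are proved in Sections \ref{semi} and \ref{unit}.

\section{The reductive case}\label{red}

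A reductive Lie algebra is the direct sum of its center and a semisimple ideal. A Lie quasi-state splits accordingly, and on the center it is linear, hence the derivative of a homomorphism. We may therefore assume that $\g$ is semisimple. Let $B$ be its Killing form and $G$ its $1$-connected Lie group.

We recall the Cartan decomposition \cite[Section VI.2 and Theorem 6.31]{Kn}. There is an involutive automorphism $\theta$ of $\g$ such that $\langle X,Y\rangle=-B(X,\theta Y)$ is an inner product. Let $\kk$ and $\p$ be its eigenspaces for $+1$ and $-1$. Then $[\kk,\kk]+[\p,\p]\subset\kk$ and $[\kk,\p]\subset\p$, and $\ad X$ is skew-symmetric for $X\in\kk$ and symmetric for $X\in\p$. If $K<G$ is the connected subgroup with Lie algebra $\kk$, then $\Ad(K)$ is compact and $G=\exp(\p)K$.

We write $\zk$ for the center of $\kk$. A simple Lie algebra is \emph{Hermitian} if $\zk\ne0$.

\subsection{Shortest vectors in orbit closures}

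\begin{lemma}\label{short}
Every $X\in\g$ is $\Ad(G)$-conjugate to a sum $A+P+N$, where $A\in\kk$, $P\in\p$, the operator $\ad N$ is nilpotent, and $[A,P]=[A+P,N]=0$.
\end{lemma}

\begin{proof}
Let $Y=A+P\in\kk\oplus\p$ be a shortest vector in the closure of $\Ad(G)X$. Differentiating $\|e^{t\ad W}Y\|^2$ at $t=0$ gives
\[
0=\langle[W,Y],Y\rangle=-B(W,[Y,\theta Y])=2B(W,[A,P])\qquad(W\in\g),
\]
so $[A,P]=0$. Thus $\ad Y$ is a normal operator, and $\g=[\g,Y]\oplus\ker\ad Y$. This says that the map
\[
\g\times\ker\ad Y\to\g,\qquad (W,N)\mapsto e^{\ad W}(Y+N),
\]
is a submersion at $(0,0)$. Since $Y$ is a limit of conjugates of $X$, there are arbitrarily small $N\in\ker\ad Y$ for which $Y+N$ is conjugate to $X$.

For such $N$, the operators $\ad(Y+N)$ and $\ad Y$ commute. Both have the characteristic polynomial of $\ad X$, the second by continuity. So every eigenvalue of $\ad N$ is a difference of two eigenvalues of $\ad X$. There are only finitely many such differences. Hence, once $N$ is small enough, all eigenvalues of $\ad N$ vanish.
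\end{proof}

\subsection{Ad-invariant Lie quasi-states on semisimple Lie algebras}
Fix $\zeta\in Q_{\rm Ad}(\g)$; no regularity is assumed. We evaluate $\zeta$ on the three summands of Lemma \ref{short}.

\begin{lemma}\label{nil}
If $\ad N$ is nilpotent, then $\zeta(N)=0$.
\end{lemma}

\begin{proof}
If $[W,N]=0$, then $\ad W\ad N$ is nilpotent, so $B(W,N)=0$. Hence $N$ lies in the $B$-orthogonal complement of $\ker\ad N$, which is $[\g,N]$ because $\ad N$ is skew for $B$. Write $N=[H,N]$. Then $e^{\ad H}N=eN$, and so $\zeta(N)=e\,\zeta(N)$.
\end{proof}

\begin{lemma}\label{lin}
On $\kk$ we have $\zeta=\langle\cdot,Z\rangle$ for some $Z\in\zk$. On $\p$ we have $\zeta=0$.
\end{lemma}

\begin{proof}
Let $V$ be either $\kk$ or $\p$, let $\af$ be a maximal abelian subspace of $V$, and let $O\subset V$ be an $\Ad(K)$-orbit. We claim that $O$ meets $\af$ and that
\begin{equation}\label{max}
\max_{X\in O}\langle X,H\rangle=\max_{X\in O\cap\af}\langle X,H\rangle\qquad(H\in\af).
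\end{equation}
If $X$ attains the maximum on the left, then $0=\langle[W,X],H\rangle=\pm B(W,[X,H])$ for all $W\in\kk$. As $[X,H]\in\kk$, this gives $[X,H]=0$. The commuting normal operators in $\ad\af$ are simultaneously diagonalizable over $\C$. If $H$ avoids the kernels of their finitely many non-zero weights, then $[X,H]=0$ forces $[X,\af]=0$, and so $X\in\af$. This proves the claim for a dense set of $H$, and both sides of \eqref{max} are continuous in $H$.

Now choose $Z\in\af$ with $\zeta=\langle\cdot,Z\rangle$ on $\af$, and let $c$ be the constant value of $\zeta$ on $O$. Taking $H=Z$ and $H=-Z$ in \eqref{max}, we see that the maximum and the minimum of $\langle\cdot,Z\rangle$ on $O$ both equal $c$. Since $O$ was arbitrary, $\zeta=\langle\cdot,Z\rangle$ on all of $V$.

The invariance of $\zeta$ now yields $[\kk,Z]=0$, which settles the case $V=\kk$. If $V=\p$, the symmetric operator $\ad Z$ maps $\p$ into $\kk$ and kills $\kk$. Its square is zero, so $\ad Z=0$ and $Z=0$.
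\end{proof}

For $X\in\g$, take $A,P,N$ as in Lemma \ref{short} and let $A_c$ be the orthogonal projection of $A$ to $\zk$. The last two lemmas give
\begin{equation}\label{formula}
\zeta(X)=\zeta(A)+\zeta(P)+\zeta(N)=\zeta(A_c).
\end{equation}
Thus $\zeta$ is determined by the linear functional $\zeta|_{\zk}$.

\subsection{Homogeneous quasimorphisms}
It remains to realize every functional on $\zk$ by a quasimorphism. This is the known existence result which \cite{BH} takes from the literature. We prove it directly.

\begin{proposition}\label{exist}
The restriction map $\mathcal Q_{\rm qm}(\g)\to\zk^*$ is onto.
\end{proposition}

\begin{proof}
Extend $\langle\cdot,\cdot\rangle$ to a Hermitian product on $\g_\C$, and split $\g_\C$ into joint eigenspaces of $\ad\zk$. On each eigenspace $E$, an element $Z\in\zk$ acts as $i\alpha_E(Z)$, where $\alpha_E\in\zk^*$. These functionals span $\zk^*$ because $\ad$ is injective. So it suffices to fix $E$ and realize $(\dim E)\alpha_E$.

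Let $p_E$ be the orthogonal projection onto $E$, and put
\[
\Delta(g)=\det\big(p_E\Ad(g)|_E\big)\qquad(g\in G).
\]
Since $\Ad(K)$ preserves $E$, we have $\Delta(k)\ne0$ and $\Delta(gk)=\Delta(g)\Delta(k)$ for $k\in K$. For $P\in\p$ the operator $e^{\ad P}$ is positive definite, so $\Delta(\exp P)>0$. Hence $\Delta$ has no zero on $G=\exp(\p)K$. As $G$ is $1$-connected, $\Delta$ has a continuous argument $\phi:G\to\R$ with $\phi(1)=0$. By connectedness,
\begin{equation}\label{arg}
\phi(gk)=\phi(g)+\phi(k),\qquad\phi(\exp P)=0,\qquad\phi(\exp Z)=(\dim E)\alpha_E(Z)
\end{equation}
for $g\in G$, $k\in K$, $P\in\p$ and $Z\in\zk$.

To bound the defect, let $g\in G$ and $h=\exp(P)k$, and set $\psi(t)=\phi(g\exp tP)-\phi(g)$. By \eqref{arg},
\[
\phi(gh)-\phi(g)-\phi(h)=\psi(1).
\]
The function $\psi$ is a continuous argument of $u(t)=\Delta(g\exp tP)/\Delta(g)$, and $\psi(0)=0$. Let $n=\dim\g$ and $m=n^n$. Diagonalizing $\ad P$ and expanding the determinant shows that $\operatorname{Im}u$ is a real linear combination of at most $m$ exponentials $e^{\lambda t}$ with $\lambda\in\R$. Such a function vanishes identically or has fewer than $m$ zeros: divide by one exponential, differentiate, and induct using Rolle's theorem. In the first case $\psi\equiv0$. In the second, $\psi$ takes fewer than $m$ values in $\pi\mathbb Z$. Either way, $|\psi(1)|\le m\pi$.

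So $\phi$ is a continuous quasimorphism. By \eqref{arg}, its homogenization $f$ satisfies $f(\exp Z)=(\dim E)\alpha_E(Z)$ for $Z\in\zk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The restriction map $Q_{\rm Ad}(\g)\to\zk^*$ is injective by \eqref{formula}. By Proposition \ref{exist}, it is already surjective on the subspace $\mathcal Q_{\rm qm}(\g)$. Hence the three spaces in \eqref{incl} coincide and are isomorphic to $\zk^*$, which is zero if $\g$ is simple and not Hermitian.
\end{proof}

\begin{remark}
The proof draws on the following earlier ideas.
\begin{enumerate}
\item The plan of splitting $X$ into commuting parts is that of \cite{BH}, and \eqref{formula} corresponds to \cite[Theorem 2.3]{BH}. The idea of conjugating a nilpotent element to a multiple of itself is also taken from there. Our way of finding $H$ in Lemma \ref{nil} is the elementary opening step of the usual proof of the Jacobson--Morozov theorem.
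\item Minimizing length over an orbit is the method of Kempf--Ness \cite{KN} and Richardson--Slodowy \cite{RS}. It is well known that minimal matrices are normal; see \cite[Section 2]{BL}. The submersion in Lemma \ref{short} is the standard slice at a semisimple element.
\item Extremizing $\langle\cdot,H\rangle$ over a compact orbit is Hunt's device \cite{Hu}, and \eqref{max} is the easy half of Kostant's convexity theorem. Applying it with $H=\pm Z$ is what removes the Weyl groups from the argument.
\item The quasimorphisms of Proposition \ref{exist} go back to Guichardet and Wigner \cite{GW}. For orthogonal groups, Fan and Filip \cite[Section 5]{FF} bound a defect in a similar way, by counting how often a polynomial crosses the real axis.
\end{enumerate}
\end{remark}

\section{Semidirect products and solvable examples}\label{semi}

Given a representation of a Lie algebra $\h$ on a vector space $V$, the bracket of $V\rtimes\h$ is $[(v,X),(w,Y)]=(Xw-Yv,[X,Y])$.

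\begin{lemma}\label{ext}
Suppose that $\h$ is rigid and that $V=\ker X+XV$ for a dense set of $X\in\h$. Then $V\rtimes\h$ is rigid.
\end{lemma}

\begin{proof}
Let $\zeta\in\mathcal Q_{\rm Ad}(V\rtimes\h)$. The functional $\alpha(v)=\zeta(v,0)$ is linear and invariant, so it vanishes on $\h V$. If $v=u+Xw$ with $Xu=0$, then $e^{\ad(w,0)}(v,X)=(u,X)$, and $(u,0)$ commutes with $(0,X)$. Therefore
\[
\zeta(v,X)=\alpha(u)+\zeta(0,X)=\alpha(v)+\zeta(0,X).
\]
By density, the outer terms agree for all $(v,X)$. Now $(v,X)\mapsto\alpha(v)$ is a Lie algebra homomorphism, and $\zeta(0,\cdot)\in\mathcal Q_{\rm Ad}(\h)=\mathcal Q_{\rm qm}(\h)$. So both summands belong to $\mathcal Q_{\rm qm}(V\rtimes\h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solv}]
Let $\g=V\rtimes\R$, with $1\in\R$ acting by $T\in\operatorname{End}(V)$. Write $\h_3=\R^3$ with bracket $[(x,y,z),(x',y',z')]=(0,0,xy'-x'y)$.

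If $T^2V=TV$, then $V=\ker T+TV$, and $\g$ is rigid by Lemma \ref{ext}. Otherwise, choose $\beta\in V^*$ with $\beta T^2=0$ and $\beta T\ne0$. Then $\beta$ and $\beta T$ are linearly independent, and $(v,t)\mapsto(t,\beta(Tv),\beta(v))$ is a homomorphism onto $\h_3$.

It remains to show that a surjection $\g\to\h_3$ rules out rigidity. We use one of the quasi-states found in \cite{BH}, namely
\[
\eta(x,y,z)=\frac{x^3}{x^2+y^2},\qquad\eta(0,0,z)=0.
\]
It is continuous and non-linear. It is Ad-invariant because conjugation changes only $z$. It is a Lie quasi-state because commuting elements project to a common line through the origin of the $(x,y)$-plane. Its pullback is thus a non-linear element of $\mathcal Q_{\rm Ad}(\g)$. Since $\g$ is solvable, all elements of $\mathcal Q_{\rm qm}(\g)$ are linear, so $\g$ is not rigid.
\end{proof}

\section{Unitary motion algebras}\label{unit}

Like \cite{BH}, we reduce the study of non-invariant quasi-states on $\g_n$ to rank one projections. In place of the frame functions used there, we take finite differences, as in the classical proof of the Darmois--Skitovich theorem.

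\begin{lemma}\label{norm}
Let $n\ge2$. A continuous Lie quasi-state $\zeta$ on $\g_n$ which vanishes on $\C^n$ and on $\uu(n)$ is zero.
\end{lemma}

\begin{proof}
For a complex line $L\subset\C^n$ with orthogonal projection $p_L$, put $h_L(v)=\zeta(p_Lv,ip_L)$. By the spectral theorem, each $(v,X)\in\g_n$ is a sum of pairwise commuting elements $(p_Lv,i\lambda p_L)$ with $\lambda\in\R$. On such an element, $\zeta$ equals $\lambda h_L(v/\lambda)$ if $\lambda\neq0$, and $0$ otherwise. So it suffices to show that $h_L(u)=0$ for every $L$ and every $u\in L$.

Choose a complex plane $M\supset L$ and orthogonal decompositions $M=L\oplus L_1=L_2\oplus L_3$ into four distinct lines. Then
\[
h_L(v)+h_{L_1}(v)=\zeta(p_Mv,ip_M)=h_{L_2}(v)+h_{L_3}(v).
\]
As $L_j\ne L$, there is $w_j\in M\cap L_j^\perp$ with $p_Lw_j=u$. Write $\delta_wh(v)=h(v+w)-h(v)$. These operators commute and $\delta_{w_j}h_{L_j}=0$, so
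\[
\delta_u^3h_L=\delta_{w_1}\delta_{w_2}\delta_{w_3}h_L=0.
\]
Hence $k\mapsto h_L(ku)$ is a polynomial on $\mathbb Z$. It vanishes at $0$, and $h_L(ku)/k=\zeta(u,ip_L/k)\to0$ as $k\to\infty$. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{motion}]
(i) Invertible matrices are dense in $\uu(n)$, which is rigid by Theorem \ref{main}. Apply Lemma \ref{ext}.

(ii) By Gleason's theorem, in the form \cite[Corollary 1.4]{EP}, a Lie quasi-state on $\uu(n)$, $n\ge3$, is linear if it is bounded near $0$. After subtracting a linear functional, a continuous Lie quasi-state on $\g_n$ therefore vanishes on $\C^n$ and on $\uu(n)$. Apply Lemma \ref{norm}.

(iii) Consider continuous functions with $\zeta(tX)=t\zeta(X)$ for all $t\in\R$. In $\g_1$, two commuting elements are proportional or both lie in $\C$. So every such function on $\g_1$ which vanishes on $\C$ is a Lie quasi-state. In $\mathfrak{su}(2)$, commuting elements are proportional. So every such function on $\mathfrak{su}(2)$ is a Lie quasi-state, and it pulls back along the surjection $\g_2\to\mathfrak{su}(2)$. Both families are infinite-dimensional.
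\end{proof}

\end{document}
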